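\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A Choquard equation with a slowly decaying potential]{Positive and sign changing solutions to a Choquard equation with a slowly decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
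\[
-\Delta u+(1+V(x))u=\left(|x|^{-\alpha}\ast|u|^{p}\right)|u|^{p-2}u,\qquad u\in H_0^1(\Omega),
\]
in an arbitrary exterior domain of $\R^N$, $N\ge3$, with $\alpha\in(0,N)$ and $V(x)\to0$ at infinity. For $p\in[2,\frac{2N-\alpha}{N-2})$ we show that it has a positive solution whenever $V^+(x)=o(|x|^{-\alpha/2})$. No symmetry or smallness of the data is needed. If moreover $|x|^\alpha V(x)\to\infty$ in some open cone, there are infinitely many positive solutions. For symmetric data we obtain positive and sign changing solutions of small energy, in the whole variational range of $p$, if $V(x)\le\kappa|x|^{-\alpha}$ at infinity with an explicit $\kappa>0$. In this last result the exponent $\alpha$ is optimal.
\smallskip\newline\textsc{Key words:} Choquard equation; exterior domain; slowly decaying potential; barycenter spaces.
\newline\textsc{MSC2020:} 35J91, 35J20, 35Q55, 58E05.
\end{abstract}
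\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{prob}
\left\{\begin{array}{l}
-\Delta u+(1+V(x))u=\left(\frac1{|x|^\alpha}\ast|u|^p\right)|u|^{p-2}u,\\[2pt]
u\in H_0^1(\Omega).
\end{array}\right.
\end{equation}
Throughout, $N\ge3$, $\alpha\in(0,N)$, $\frac{2N-\alpha}{N}<p<\frac{2N-\alpha}{N-2}$, and $\Omega$ is a smooth domain whose complement is bounded or empty. Our standing hypothesis on the potential is

\medskip\noindent$(V_0)$\quad $V\in\mathcal C^0(\R^N)$, \ $\inf_{\R^N}(1+V)>0$, \ $V(x)\to0$ as $|x|\to\infty$.

\medskip\noindent Any other positive limit of $1+V$ is reduced to this case by scaling.

For $N=3$, $\alpha=1$, $p=2$ this is the Choquard--Pekar or Schr\"odinger--Newton equation, a model for polarons and for self-gravitating matter. Its variational study goes back to Lieb \cite{lb} and Lions \cite{ln}. Moroz and Van Schaftingen \cite{ms} showed that the limit problem
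\begin{equation}\label{lim}
-\Delta u+u=\left(\frac1{|x|^\alpha}\ast|u|^p\right)|u|^{p-2}u,\qquad u\in H^1(\R^N),
\end{equation}
has a positive radial ground state $\omega$. We denote its energy by $c_\infty$. For $p=2$, $\alpha=N-2$, $N\le5$, it is the only positive solution up to translations \cite{lb,mz,wy}. In a recent preprint, Fan, Li and Zhang \cite{flz} proved this uniqueness for all $p\ge2$. Xia, Zhang and Zhang \cite{xzz} give another proof for $\alpha\le N-2$.

If $V\ge0$, problem \eqref{prob} has no ground state unless it coincides with \eqref{lim}. Following \cite{ccs}, Clapp and Salazar \cite{cs} recovered compactness by means of symmetries. For $p\ge2$ they found positive and sign changing solutions when $V$ is suitably negative at infinity, and also when $V^+$ decays exponentially. In the second case the positive solution requires orbits with at least three points. The sign changing ones require a separation condition on the orbits, called $(Z_0)$ there, which cannot hold if $N=3$. Maia, Pellacci and Schiera \cite{mps1} obtained symmetric positive solutions in $\R^N$ for orbits with two points, for borderline exponential rates, and for $p<2$ if $V\le C|x|^{-b}$ with $b>\alpha/(2-p)$. In \cite{mps2} they removed the symmetry for $p=2$, assuming uniqueness for \eqref{lim} and that $V^+$ decays essentially like $e^{-2|x|}$. See \cite{cl} for the Newtonian case in exterior domains. For the local equation, the classical theorems of Bahri and Li \cite{bli} and of Bahri and Lions \cite{bl} also assume exponential decay.

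Our aim is to remove the symmetry and to allow slow algebraic decay. For $j\ge1$ set
\[
\gamma_j:=\min\Bigl\{\frac\alpha2,\ \frac{\alpha j}{\alpha+j}\Bigr\}.
\]

\begin{theorem}\label{t1}
Let $p\ge2$. There exists $\kappa_0=\kappa_0(N,\alpha,p)>0$ such that, if

\smallskip\noindent$(V_1)$\quad $\displaystyle\liminf_{R\to\infty}\ R^{\gamma_{N-1}}\max_{R/2\le|x|\le3R/2}V(x)<\kappa_0,$

\smallskip\noindent then \eqref{prob} has a positive solution. In particular, this is so if $V^+(x)=o(|x|^{-\alpha/2})$.
\end{theorem}

\begin{theorem}\label{t2}
Let $p\ge2$ and assume that

\smallskip\noindent$(V_2)$\quad $V^+(x)=o(|x|^{-\gamma_1})$, and there is a nonempty open set $U\subset\Sp^{N-1}$ such that $|x|^\alpha V(x)\to\infty$ as $|x|\to\infty$ with $x/|x|\in U$.

\smallskip\noindent Then \eqref{prob} has infinitely many positive solutions, with pairwise different energies.
\end{theorem}

For symmetric data we use the notation of \cite{cs}. Let $\Gamma$ be a closed subgroup of $O(N)$, let $\phi:\Gamma\to\{\pm1\}$ be a continuous homomorphism, and let $G:=\ker\phi$. A function is \emph{$\phi$-equivariant} if $u(gx)=\phi(g)u(x)$ for all $g\in\Gamma$. Put
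\[
\ell:=\min_{x\ne0}\#\Gamma x,\qquad\Sigma:=\{z\in\Sp^{N-1}:\#\Gamma z=\ell\}.
\]
If $\phi$ is onto, put $\Sigma_0:=\{z\in\Sigma:Gz=\Gamma z\}$. If $\phi\equiv1$, put $\Sigma_0:=\emptyset$. Let $Z$ be a nonempty $\Gamma$-invariant subset of $\Sigma\sm\Sigma_0$. When $\phi$ is onto, $\Gamma/G\cong\mathbb Z/2$ acts freely on $Z/G$, and $\operatorname{genus}(Z/G)$ denotes the Krasnoselskii genus. We write $|\cdot|_q$ for the norm of $L^q(\R^N)$.

\begin{theorem}\label{t3}
Let $\frac{2N-\alpha}N<p<\frac{2N-\alpha}{N-2}$ and $2\le\ell<\infty$. Assume that $\Omega$ and $V$ are $\Gamma$-invariant and that

\smallskip\noindent$(V_3)$\quad $\displaystyle\limsup_{|x|\to\infty}|x|^\alpha V(x)<\frac{|\omega|_p^{2p}}{p|\omega|_2^2}\,s(Z),\qquad s(Z):=\inf_{z\in Z}\sum_{z'\in\Gamma z\sm\{z\}}|z-z'|^{-\alpha}.$

\smallskip\noindent If $\phi\equiv1$, then \eqref{prob} has a positive $\Gamma$-invariant solution. If $\phi$ is onto, it has at least $\operatorname{genus}(Z/G)$ pairs of sign changing $\phi$-equivariant solutions. All these solutions have energy less than $\ell c_\infty$.
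\end{theorem}

Since $s(Z)\ge2^{-\alpha}(\ell-1)$, Theorem \ref{t3} contains Theorems 1.2--1.4 of \cite{cs}, Theorem 1.1 of \cite{cs} for $\ell\ge2$, and the existence results of \cite{mps1} for $N\ge3$. The exponent $\alpha$ in $(V_3)$ is optimal, see Proposition \ref{sharp}.

Theorems \ref{t1} and \ref{t2} use the uniqueness theorem of \cite{flz}. Theorem \ref{t3} does not. One would like to have a positive solution under $(V_0)$ alone. We have not been able to prove or disprove this, and we do not claim that the exponents in $(V_1)$ and $(V_2)$ are optimal.

\begin{example}
Let $N=3$, $\alpha=1$, $p=2$, so that $\gamma_1=\gamma_2=\frac12$ and uniqueness for \eqref{lim} is classical. Problem \eqref{prob} has a positive solution in every exterior domain if $V\le C|x|^{-b}$ with $b>\frac12$. This includes repulsive Coulomb tails of any charge. If $V=a(x)|x|^{-b}$ at infinity, with $\frac12<b<1$ and $a$ bounded between two positive constants, there are infinitely many positive solutions. Hu, Jevnikar and Xie \cite{hjx} proved this for $\Omega=\R^3$, $\frac12\le b<1$, and radial potentials with a precise expansion at infinity. For related results on the local equation see \cite{cps,dwy}.
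\end{example}

\begin{example}
Let $\Gamma=\{\pm I\}$, $\phi(-I)=-1$ and $Z=\Sp^{N-1}$. If $\Omega$ and $V$ are symmetric about the origin and $V^+=o(|x|^{-\alpha})$, Theorem \ref{t3} gives $N$ pairs of odd solutions, in every dimension $N\ge3$.
\end{example}

The proofs rest on the fact that two copies of $\omega$ at distance $R$ attract each other with an energy of order $R^{-\alpha}$, whatever their signs. Ghimenti and Van Schaftingen \cite{gv} used this to find odd solutions of \eqref{lim}. For slowly decaying $V$ two bumps are not enough. However, $k$ bumps on a sphere of radius $R$ gain about $k^2R^{-\alpha}$ and lose only about $kV$. We exploit this, with $k$ depending on $R$, through the barycenter space argument of Bahri and Coron \cite{bc}, which was adapted to exterior domains in \cite{bl}. Superposing the densities $u^2$, instead of the functions $u$, gives estimates which are uniform in $k$.

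Section 2 contains the variational setting and Section 3 the estimates for the test functions. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6.

\section{The variational setting}

Functions in $H_0^1(\Omega)$ are extended by zero. With $K(x):=|x|^{-\alpha}$ we set
\[
\|u\|_V^2:=\int_{\R^N}\bigl(|\nabla u|^2+(1+V)u^2\bigr),\qquad\D(u,v):=\int_{\R^N}(K\ast|u|^p)|v|^p,
\]
$\|u\|:=\|u\|_0$ and $\D(u):=\D(u,u)$. Let $r:=\frac{2N}{2N-\alpha}$, so that $2<pr<\frac{2N}{N-2}$. By the Hardy--Littlewood--Sobolev inequality, $|K\ast f|_{2N/\alpha}\le C|f|_r$. Since $K$ is positive definite, $\D(u,v)^2\le\D(u)\D(v)$. See \cite{ll} for both facts.

The solutions of \eqref{prob} are the critical points of the $\mathcal C^1$ functional
\[
J_V(u):=\frac12\|u\|_V^2-\frac1{2p}\D(u)
\]
on $H_0^1(\Omega)$, and $J_\infty$ denotes the functional of \eqref{lim}. Nontrivial nonnegative solutions are positive, by the maximum principle. We use the following known results.

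\begin{theorem}\label{known}
\emph{(a) \cite{ms}} Problem \eqref{lim} has a ground state $\omega$ which is positive, continuous, integrable, radial and radially nonincreasing.

\emph{(b) \cite[Theorem 1.3]{flz}} If $p\ge2$, every positive solution of \eqref{lim} is a translate of $\omega$.
\end{theorem}

The minimizing property of $\omega$ means that $c_\infty=\frac{p-1}{2p}\|\omega\|^2$ and
\begin{equation}\label{deficit}
\cR(u):=\|u\|^{2p}-\|\omega\|^{2p-2}\D(u)\ge0\qquad\text{for all }u\in H^1(\R^N).
\end{equation}
In particular, $\|w\|\ge\|\omega\|$ if $w\ne0$ and $\|w\|^2\le\D(w)$.

Let $\Pi$ be the radial projection onto the Nehari manifold $\{u\ne0:\|u\|_V^2=\D(u)\}$. We measure energy in units of $c_\infty$ by setting $E(u):=J_V(\Pi u)/c_\infty$. Then
\begin{equation}\label{E}
E(u)^{1-p}=\|\omega\|^{2p-2}\,\frac{\D(u)}{\|u\|_V^{2p}} .
\end{equation}
Let $\cP$ be the set of nonnegative functions in the Nehari manifold, and let $\cP^a:=\{v\in\cP:E(v)<a\}$. On $\cP$ we have $\|v\|_V^2=E(v)\|\omega\|^2$ and $\inf E>0$.

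The next lemma is of a standard type, cf. \cite{bce,mps2}.

\begin{lemma}\label{split}
Let $J_V(u_n)\to c$ and $J_V'(u_n)\to0$. After passing to a subsequence, there are a solution $u_0$ of \eqref{prob}, possibly zero, $k\ge0$ nontrivial solutions $w^i$ of \eqref{lim}, and points $y_n^i$ with $|y_n^i|\to\infty$ and $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, such that
\[
u_n=u_0+\sum_{i=1}^kw^i(\cdot-y_n^i)+o(1)\ \text{ in }H^1(\R^N),\qquad c=J_V(u_0)+\sum_{i=1}^kJ_\infty(w^i).
\]
If $p\ge2$ and $u_n\ge0$, then $u_0\ge0$ and one can take $w^i=\omega$.
\end{lemma}

\begin{proof}
The sequence is bounded. If $v_n\rightharpoonup v$ in $H^1(\R^N)$ and $\varphi\in\mathcal C_c^\infty$, then $K\ast|v_n|^p\rightharpoonup K\ast|v|^p$ in $L^{2N/\alpha}$ and $|v_n|^{p-2}v_n\varphi\to|v|^{p-2}v\varphi$ in $L^r$. Hence the weak limit $u_0$ of $u_n$ solves \eqref{prob}, and every weak limit of $u_n(\cdot+y_n)$ with $|y_n|\to\infty$ solves \eqref{lim}.

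Suppose that $k\ge0$ nonzero limits $w^i$ have been found, along mutually diverging sequences $y_n^i$. The remainder $r_n:=u_n-u_0-\sum w^i(\cdot-y_n^i)$ satisfies
\[
\|u_n\|_V^2=\|u_0\|_V^2+\sum\|w^i\|^2+\|r_n\|_V^2+o(1).
\]
If $r_n\not\to0$ in $L^{pr}$, Lions' lemma \cite[Lemma I.1]{lcc} gives one more nonzero limit. Since $\|w^i\|\ge\|\omega\|$, the process stops. At that stage
\[
\|u_n\|_V^2=\D(u_n)+o(1)=\D(u_0)+\sum\D(w^i)+o(1)=\|u_0\|_V^2+\sum\|w^i\|^2+o(1),
\]
so $r_n\to0$ in $H^1(\R^N)$. The last assertion follows from Theorem \ref{known}(b).
\end{proof}

We call $a$ a \emph{Palais--Smale level} if $E(v_n)\to a$ and $J_V'(v_n)\to0$ for some $v_n\in\cP$. For $p\ge2$, Lemma \ref{split} gives:
\begin{equation}\label{levels}
\begin{array}{c}\text{a Palais--Smale level is either a positive integer,}\\ \text{or equals $E(u)+k$ for a positive solution $u$ and an integer $k\ge0$.}\end{array}
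\end{equation}

In place of a gradient flow we use the inverse power iteration. Let $\nabla J_V$ be the gradient for the scalar product of $\|\cdot\|_V$. For $v\in\cP$ and $s\in[0,1]$ set
\[
T_sv:=\Pi(v-s\nabla J_V(v)),\qquad T:=T_1 .
\]

\begin{lemma}\label{descent}
The map $(s,v)\mapsto T_sv$ is continuous into $\cP$, and $E(T_sv)\le E(v)$. Moreover:
\begin{enumerate}
\item[(a)] if $E(v_n)$ is bounded and $E(v_n)-E(Tv_n)\to0$, then $J_V'(v_n)\to0$;
\item[(b)] if $[a,b]$ contains no Palais--Smale level, then some iterate $T^n$ maps $\{v\in\cP:E(v)\le b\}$ into $\cP^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:=\nabla J_V(v)$, which is orthogonal to $v$. We have $(-\Delta+1+V)(v-g)=(K\ast v^p)v^{p-1}\ge0$ in $\Omega$. So $v-g\ge0$, and hence $w:=v-sg\ge0$. Put $\lambda:=1+s\|g\|_V^2/\|v\|_V^2$. Then $\|w\|_V^2\le\lambda\|v\|_V^2$, and by H\"older's inequality
\[
\lambda\D(v)=\langle v-g,w\rangle_V=\int(K\ast v^p)v^{p-1}w\le\D(v)^{1-\frac1p}\D(v,w)^{\frac1p}\le\D(v)^{1-\frac1{2p}}\D(w)^{\frac1{2p}}.
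\]
Thus $\D(w)\ge\lambda^{2p}\D(v)$, and \eqref{E} gives $E(T_sv)\le E(v)/\lambda$. This proves the first assertion and (a). In case (b), it follows from (a) that $E(v)-E(Tv)$ has a positive lower bound on $\{a\le E\le b\}$.
\end{proof}

Note that $T^n$ is homotopic to the identity through maps which do not increase $E$.

Let $C_k(X)$ be the space of $k$-element subsets of $X$. We say that $y=\{y_1,\dots,y_k\}\in C_k(\R^N)$ is \emph{$\eta$-admissible} for $v\in\cP$ if
\[
|y_i|>\frac1\eta,\qquad|y_i-y_j|>\frac1\eta\ \ (i\ne j),\qquad\Bigl\|v-\sum_i\omega(\cdot-y_i)\Bigr\|<\eta .
\]
The functions which have such a configuration form an open set $\cO_k(\eta)\subset\cP$.

\begin{lemma}\label{beta}
There exist $\eta_k\in(0,\frac14)$ and a continuous map $\beta:\cO_k(\eta_k)\to C_k(\R^N\sm\{0\})$ such that, if $y$ is $\eta_k$-admissible for $v$, the points of $\beta(v)$ can be labelled so that $|\beta_i(v)-y_i|<1$.
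\end{lemma}

\begin{proof}
If $\eta$ is small, any two configurations $y,y'$ which are $\eta$-admissible for the same function can be labelled so that $|y_i-y_i'|<1$. Indeed, along any sequence with $\eta\to0$ the functions $\sum_j\omega(\cdot+y_i-y_j')$ converge weakly to $\omega$, and this forces $y_j'-y_i\to0$ for exactly one $j$. Now cover $\cO_k(\eta)$ by the open sets on which a given configuration is admissible. Take a subordinate locally finite partition of unity, and use it to average the matched points.
\end{proof}

\section{Asymptotic estimates}

Fix a radial $\chi\in\mathcal C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$. Set $\omega^S(x):=\chi(x/S)\omega(x)$.

\begin{lemma}\label{cut}
As $S\to\infty$, $\|\omega^S\|^2\le\|\omega\|^2+o(S^{-\alpha})$ and $\D(\omega^S)\ge\D(\omega)-o(S^{-\alpha})$.
\end{lemma}

\begin{proof}
Theorem \ref{known}(a) implies that $\omega\le C(1+|x|)^{-N}$. Hence $\omega^p\in L^1$ and $K\ast\omega^p\le C|x|^{-\alpha}$. Testing \eqref{lim} with $\chi(\cdot/S)^2\omega$ gives $\|\omega^S\|^2\le\D(\omega)+CS^{-2}\int_{|x|>S/2}\omega^2$, and the last term is $O(S^{-N-2})$. Also,
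\[
\D(\omega)-\D(\omega^S)\le2\int_{|x|>S/2}(K\ast\omega^p)\omega^p=o(S^{-\alpha}).\qedhere
\]
\end{proof}

From here to the end of Section 5 we assume that $p\ge2$. We write $\Sp:=\Sp^{N-1}$. For large $R$ define $h_R:\Sp\to\cP$ and $\eps(R)\geq0$ by
\[
h_R(z):=\Pi\bigl(\omega^{R/2}(\cdot-Rz)\bigr),\qquad\eps(R):=\max_{z\in\Sp}\bigl(E(h_R(z))-1\bigr)^+ .
\]
By \eqref{E} and Lemma \ref{cut},
\begin{equation}\label{epsR}
\eps(R)\le3\max_{R/2\le|x|\le3R/2}V^+(x)+o(R^{-\alpha}).
\end{equation}
In particular, $\eps(R)\to0$ as $R\to\infty$.

Let $\cB_k$ be the set of probability measures on $\Sp$ supported on at most $k$ points, with the weak topology. We write its elements as $\mu=\sum_{i=1}^kt_i\delta_{z_i}$, allowing zero weights and repeated points. Given a continuous map $h:\Sp\to\cP$, we define $\widehat h:\cB_k\to\cP$ by
\[
\widehat h(\mu):=\Pi\Bigl(\bigl(\textstyle\sum_it_iu_i^2\bigr)^{1/2}\Bigr),\qquad u_i:=\dfrac{h(z_i)}{\|h(z_i)\|_V}.
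\]
This does not depend on the way $\mu$ is written. The map $W\mapsto|W|$ is continuous from $H_0^1(\Omega,\R^k)$ to $H_0^1(\Omega)$. So $\widehat h$ is continuous, and a homotopy of $h$ induces a homotopy of $\widehat h$.

\begin{lemma}\label{join}
For every $\mu\in\cB_k$,
\begin{equation}\label{subadd}
E(\widehat h(\mu))\le k\max_{\Sp}E\circ h .
\end{equation}
Moreover, there exists $\vartheta=\vartheta(N,\alpha,p)\in(0,2^{1-p})$ such that, for all large $R$ and all $k$,
\begin{equation}\label{gain}
E(\widehat h_R(\mu))^{1-p}\ge(1+\eps(R))^{1-p}\sum_it_i^p+\vartheta\sum_{i\ne l}\frac{(t_it_l)^{p/2}}{(2+R|z_i-z_l|)^\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u:=(\sum t_iu_i^2)^{1/2}$. Since $|\nabla u|^2\le\sum t_i|\nabla u_i|^2$, we have $\|u\|_V\le1$. Since $p\ge2$, we have $u^p\ge\sum t_i^{p/2}u_i^p$. Therefore
\[
E(u)^{1-p}\ge\sum_it_i^pE(u_i)^{1-p}+\|\omega\|^{2p-2}\sum_{i\ne l}(t_it_l)^{p/2}\D(u_i,u_l).
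\]
As $\sum t_i^p\ge k^{1-p}$, we obtain \eqref{subadd}. For $h=h_R$ and large $R$, each $u_i$ is bounded below on $B_1(Rz_i)$ by a positive constant which depends only on $\omega$. This gives \eqref{gain}.
\end{proof}

The next lemma says that sufficiently many bumps on a sphere have less energy than the same number of isolated bumps.

\begin{lemma}\label{collapse}
Let $j\in\{1,N-1\}$ and $\nu\in(0,1]$. There exists $\kappa=\kappa(N,\alpha,p,\nu)>0$ such that the following holds for all large $R$. If
\[
\eps(R)\le\eps:=\kappa R^{-\gamma_j},\qquad k\ge\nu/\eps,
\]
and $\mu\in\cB_k$ is supported on a round $j$-dimensional sphere in $\Sp$, then $E(\widehat h_R(\mu))<k$.
\end{lemma}

\begin{proof}
Suppose that the points $z_i$ are divided into $n\le k/2$ groups of diameter at most $d$. Put $s_i:=t_i^{p/2}$ and $\vartheta':=\vartheta(2+Rd)^{-\alpha}$. In \eqref{gain} we keep only the pairs which lie in the same group. The Cauchy--Schwarz inequality then gives
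\[
E(\widehat h_R(\mu))^{1-p}\ge\bigl((1+\eps)^{1-p}-\vartheta'\bigr)\sum s_i^2+\frac{\vartheta'}n\Bigl(\sum s_i\Bigr)^2 .
\]
The first coefficient is nonnegative, $\sum s_i^2\ge k^{1-p}$ and $(\sum s_i)^2\ge k^{2-p}$. Hence
\[
k^{p-1}E(\widehat h_R(\mu))^{1-p}\ge1-(p-1)\eps+\frac k{2n}\vartheta',
\]
and it suffices to make $\frac k{2n}\vartheta'>(p-1)\eps$.

If $\alpha\le j$, then $\gamma_j=\alpha/2$. Taking $n=1$ and $d=2$ we get $\frac k{2n}\vartheta'\ge c\nu\eps^{-1}R^{-\alpha}=c\nu\kappa^{-2}\eps$.

If $\alpha>j$, then $1/\gamma_j=1/j+1/\alpha$. We take $n=\lfloor k/2\rfloor$ and $d=C(\eps/\nu)^{1/j}$, which is possible because $k\ge\nu/\eps$. Then $Rd=C\nu^{-1/j}\kappa^{1/\gamma_j}\eps^{-1/\alpha}$, and this is at least $2$ for large $R$. So $\frac k{2n}\vartheta'\ge c\nu^{\alpha/j}\kappa^{-\alpha/\gamma_j}\eps$.

In both cases $c=c(N,\alpha,p)$, so it is enough to take $\kappa$ small.
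\end{proof}

\begin{lemma}\label{conc}
Fix $k$. Let $R_n\to\infty$ and $\mu_n=\sum_it_{n,i}\delta_{z_{n,i}}\in\cB_k$.
\begin{enumerate}
\item[(a)] If $\liminf E(\widehat h_{R_n}(\mu_n))\ge k$, then $t_{n,i}\to1/k$, and $R_n|z_{n,i}-z_{n,l}|\to\infty$ for $i\ne l$.
\item[(b)] If $t_{n,i}\to t_i$ and $R_n|z_{n,i}-z_{n,l}|\to\infty$ for $i\ne l$, then
\[
\widehat h_{R_n}(\mu_n)=\Bigl(\sum_lt_l^p\Bigr)^{-\frac1{2p-2}}\sum_i\sqrt{t_i}\;\omega(\cdot-R_nz_{n,i})+o(1)\quad\text{in }H^1(\R^N).
\]
When all $t_i=1/k$, all the coefficients in this formula equal $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{gain} and the strict convexity of $\sum t_i^p$. For (b), let $w_n:=(\sum t_{n,i}u_{n,i}^2)^{1/2}$ be the function in the definition of $\widehat h_{R_n}(\mu_n)$. Then $\limsup\|w_n\|\le1$ and $w_n(\cdot+R_nz_{n,i})\rightharpoonup\sqrt{t_i}\,\omega/\|\omega\|$. The squared norms of these limits add up to $1$. So $w_n-\sum\sqrt{t_i}\,\omega(\cdot-R_nz_{n,i})/\|\omega\|\to0$ strongly, and it remains to apply $\Pi$.
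\end{proof}

\section{Proof of Theorem \ref{t1}}

We use Alexander--Spanier cohomology with coefficients in $\mathbb Z/2$, see \cite{sp}, and write $\partial$ for connecting homomorphisms. If $F$ is closed in a metric space $X$ and $O$ is an open neighborhood of $F$, then $H^*(X,X\sm F)\cong H^*(O,O\sm F)$ by excision. In this way $H^*(X,X\sm F)$ is a module over $H^*(O)$.

Put $\cB_0:=\emptyset$. The set $M_k:=\cB_k\sm\cB_{k-1}$ is a connected manifold of dimension $n_k:=kN-1$, and $H^*(\cB_k,\cB_{k-1})=H_c^*(M_k)$. By induction, $H^q(\cB_k)=0$ for $q>n_k$. Since $n_k-1>n_{k-1}$, it follows that
\begin{equation}\label{top}
H^{n_k}(\cB_k)\cong H_c^{n_k}(M_k)\cong\mathbb Z/2 .
\end{equation}
We shall prove the following result.

\begin{proposition}\label{essential}
Assume that \eqref{prob} has no positive solution. Let $k\ge1$ and $a\in(k,k+1)$. Then, for all large $R$, we have $\widehat h_R(\cB_k)\subset\cP^a$, and $\widehat h_R^*:H^{n_k}(\cP^a)\to H^{n_k}(\cB_k)$ is not zero.
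\end{proposition}

Consider the $k$-fold covering $\{(x,y):x\in y\}\to C_k(\R^N\sm\{0\})$. Pull back the generator of $H^{N-1}(\Sp)$ by $(x,y)\mapsto x/|x|$, and let $\tau_k\in H^{N-1}(C_k(\R^N\sm\{0\}))$ be the transfer of this class. Define $\iota_R:M_k\to C_k(\R^N\sm\{0\})$ by $\iota_R(\mu):=R\supp\mu$. The following lemma is a cohomological form of the key step in \cite{bc}.

\begin{lemma}\label{BC}
Let $k\ge2$ and $0\ne\xi\in H^{n_{k-1}}(\cB_{k-1})$. Then $\partial\xi\smile\iota_R^*\tau_k\ne0$ in $H_c^{n_k}(M_k)$.
\end{lemma}

\begin{proof}
Fix $z_0\in\Sp$ and let $Y:=\{\mu\in M_k:z_0\in\supp\mu\}$. This is a connected submanifold of dimension $n_{k-1}+1$, closed in $M_k$. On the covering $\{(z,\mu):z\in\supp\mu\}$ of $M_k$, the map $(z,\mu)\mapsto z$ is a submersion. Its fiber over $z_0$ projects diffeomorphically onto $Y$. Hence $\iota_R^*\tau_k$ is Poincar\'e dual to $Y$, and it suffices to show that $\partial\xi$ restricts to a nonzero element of $H_c^{n_{k-1}+1}(Y)$. Now
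\[
\cB_{k-1}\cup Y=\{t\delta_{z_0}+(1-t)\mu:t\in[0,1],\ \mu\in\cB_{k-1}\}
\]
is compact and contractible. So the connecting homomorphism from $H^{n_{k-1}}(\cB_{k-1})$ to $H^{n_{k-1}+1}(\cB_{k-1}\cup Y,\cB_{k-1})=H_c^{n_{k-1}+1}(Y)$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{essential}]
By \eqref{levels}, all Palais--Smale levels are positive integers. By Lemma \ref{descent}(a), $\inf_\cP E$ is such a level, so $E\ge1$ on $\cP$.

By \eqref{subadd}, for large $R$ the maps $\widehat h_R|_{\cB_k}$ take values in $\cP^a$ and are all homotopic there. Let $k<a<a'<k+1$. We have the inclusion $\cP^a\subset\cP^{a'}$ and, by Lemma \ref{descent}(b), a map $T^n:\cP^{a'}\to\cP^a$. Moreover, $T^n\circ\widehat h_R\simeq\widehat h_R$ in $\cP^a$. So it suffices to prove the assertion for one value of $a$ and one large $R$. We argue by induction on $k$.

Let $\cO:=\cO_k(\eta_k)$. If $\delta\in(0,\frac12)$ is small, then
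\[
\cF:=\{v\in\cP^{k+\delta}:E(Tv)\ge k-\delta\}\subset\cO .
\]
Otherwise, Lemma \ref{descent}(a) would give a Palais--Smale sequence at level $k$ outside $\cO$. This contradicts Lemma \ref{split}, in which $u_0$ must vanish. By Lemma \ref{conc} we may also assume that, for all large $R$, every $\mu\in\cB_k$ with $E(\widehat h_R(\mu))\ge k-\delta$ belongs to the open set
\[
O:=\{\mu\in M_k:\iota_R(\mu)\text{ is $\eta_k$-admissible for }\widehat h_R(\mu)\}.
\]
Put $X:=\cP^{k+\delta}$ and $f:=\widehat h_R$, with $R$ so large that $f(\cB_k)\subset X$ and $f(\cB_{k-1})\subset\cP^{k-\delta}$. Then $\cF$ is closed in $X$, and $F:=f^{-1}(\cF)$ is a compact subset of $O$. By Lemma \ref{beta}, moving the points along segments gives a homotopy $\beta\circ f\simeq\iota_R$ on $O$.

If $k=1$, then $\cF=X$ and $O=\cB_1=\Sp$. Hence $f^*\beta^*\tau_1=\iota_R^*\tau_1\ne0$.

Let $k\ge2$. By the induction hypothesis, for large $R$ there is $\xi\in H^{n_{k-1}}(\cP^{k-\delta})$ with $(f|_{\cB_{k-1}})^*\xi\ne0$. Since $T$ maps $X\sm\cF$ into $\cP^{k-\delta}$, we can form the class
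\[
\zeta:=\partial(T^*\xi)\smile\beta^*\tau_k\in H^{n_k}(X,X\sm\cF).
\]
Its pullback is
\[
f^*\zeta=\partial\bigl((T\circ f)^*\xi\bigr)\smile\iota_R^*\tau_k\in H^{n_k}(\cB_k,\cB_k\sm F).
\]
The natural map $H^*(\cB_k,\cB_k\sm F)\to H^*(\cB_k,\cB_{k-1})=H_c^*(M_k)$ is $H^*(M_k)$-linear. Also, $T\circ f\simeq f$ as maps $\cB_{k-1}\to\cP^{k-\delta}$. So $f^*\zeta$ is sent to $\partial\bigl((f|_{\cB_{k-1}})^*\xi\bigr)\smile\iota_R^*\tau_k$, which is not zero by Lemma \ref{BC}. By \eqref{top}, the image of $\zeta$ in $H^{n_k}(X)$ has nonzero pullback to $\cB_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\kappa$ be given by Lemma \ref{collapse} for $j=N-1$ and $\nu=1$, and set $\kappa_0:=\kappa/4$. By $(V_1)$ and \eqref{epsR}, there are arbitrarily large $R$ with $\eps(R)\le\eps:=\kappa R^{-\gamma_{N-1}}$. Fix one so large that Lemma \ref{collapse} applies, $\eps<\frac12$, and $\eps(R')\le\frac12$ for all $R'\ge R$. Let $m\ge2$ be the integer with
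\[
m\eps<1\le(m+1)\eps,
\]
and choose $a\in(1+\eps,1+\frac1m)$. By Lemma \ref{collapse} and compactness, there is $b\in(ma,m+1)$ with $\widehat h_R(\cB_{m+1})\subset\cP^b$. The inclusion $\cB_m\subset\cB_{m+1}$ is null-homotopic, through $\mu\mapsto(1-t)\mu+t\delta_{z_0}$. Hence $\widehat h_R|_{\cB_m}$ is null-homotopic in $\cP^b$.

Suppose that there is no positive solution. Take $R'>R$ so large that $h_{R'}(\Sp)\subset\cP^a$. The maps $h_S$, $R\le S\le R'$, take values in $\{E\le\frac32\}$, and $[a,\frac32]$ contains no Palais--Smale level. So Lemma \ref{descent} gives homotopies
\[
h_R\simeq T^n\circ h_R\simeq T^n\circ h_{R'}\simeq h_{R'}\qquad\text{in }\cP^a .
\]
By \eqref{subadd}, they induce a homotopy between $\widehat h_R|_{\cB_m}$ and $\widehat h_{R'}|_{\cB_m}$ in $\cP^{ma}\subset\cP^b$. Thus $\widehat h_{R'}|_{\cB_m}$ is null-homotopic in $\cP^b$ for all large $R'$. This contradicts Proposition \ref{essential}.
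\end{proof}

\section{Proof of Theorem \ref{t2}}

Here the induction of Section 4 is replaced by a lower bound for the energy, and the bumps are placed on circles. Let $P:\Sp\to\R^{N-2}$ be the projection onto the first $N-2$ coordinates. Its fibers are circles or points. Set
\[
\cS_k:=\{\mu\in\cB_k:P\text{ is constant on }\supp\mu\},\qquad l_k:=2k+N-3 .
\]
We shall prove the following result.

\begin{proposition}\label{barrier}
Assume $(V_2)$, and let $k\ge2$ be a power of $2$. There exists $\delta>0$ such that, for all large $R$, the map $\widehat h_R:\cS_k\to\cP^{k+\delta}$ is not homotopic in $\cP^{k+\delta}$ to a map with values in $\cP^k$.
\end{proposition}

We need two lemmas. After shrinking $U$, we may identify it with $\R^{N-2}\times\R$ in such a way that the fibers of $P|_U$ are the vertical lines. Let $M_k(U)$ be the set of measures in $M_k$ which are supported in $U$.

\begin{lemma}\label{FN}
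Let $k\ge2$ be a power of $2$. There exist a compact set $Q\subset M_k(U)$, consisting of measures with all weights equal to $1/k$, and a class $\zeta\in H^{l_k}(\cB_k,\cB_k\sm Q)$ whose image in $H^{l_k}(\cS_k)$ is not zero.
\end{lemma}

\begin{proof}
Let $d:=N-1$, and let $L\subset C_k(\R^d)$ be the set of configurations which lie on a vertical line. It is known that the restriction
\[
H_c^{d+k-1}(C_k(\R^d))\to H_c^{d+k-1}(L)\cong\mathbb Z/2
\]
is not zero; see \cite{fu} for $d=2$ and \cite{kha,bz} in general. Indeed, $L$ is the only cell of least dimension in the Fox--Neuwirth decomposition. Its incidence numbers with the cells of the next dimension are $\binom ki$, $0<i<k$, and these are all even.

Now $M_k(U)$ is a bundle of open $(k-1)$-simplices over $C_k(U)$, and the measures with equal weights form a section. Take a compactly supported class on $C_k(U)$ which is not zero on $L$, and multiply its pullback by the Thom class of this section. This gives $Q$ and a class $\zeta$ of degree $d+2k-2=l_k$. It restricts to the generator of $H_c^{l_k}(\cS_k\cap M_k(U))$, by the Thom isomorphism over $L$.

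The set $\cS_k\cap M_k(U)$ is a connected open subset of $\cS_k\sm\cS_{k-1}$, which is a manifold of dimension $l_k$. So $\zeta$ is not zero in $H^{l_k}(\cS_k,\cS_{k-1})$. As before, $H^q(\cS_{k-1})=0$ for $q>l_{k-1}=l_k-2$. Therefore $H^{l_k}(\cS_k,\cS_{k-1})$ injects into $H^{l_k}(\cS_k)$.
\end{proof}

Given $\rho\in(0,\frac12)$, fix a smooth radial function $\psi:\R^N\to[0,1]$ which vanishes on $B_{\rho/2}(0)$ and equals $1$ outside $B_\rho(0)$. For $y\in C_k(\R^N\sm\{0\})$ and $v\in\cP$ set
\[
D_i:=B_{\rho|y_i|}(y_i),\qquad\psi_i(x):=\psi\Bigl(\frac{x-y_i}{|y_i|}\Bigr),\qquad\varphi_i:=\frac\pi2\psi_i^N,\qquad v_i:=v\cos\varphi_i .
\]
We call $y$ \emph{separated} if $\operatorname{dist}(D_i,D_l)\ge\rho|y_i|$ for all $i\ne l$.

\begin{lemma}\label{lower}
There exists $M=M(N,\alpha,p,k,\rho)>0$ such that the following holds for all small $\eta>0$, uniformly in $\Omega$. Let $v\in\cP$ and let $y$ be a separated configuration. Assume that $|y_i-y_i'|<1$ for some configuration $y'$ which is $\eta$-admissible for $v$, and that
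\[
V\ge M|y_i|^{-\alpha}\ \text{ on }D_i\ \text{ for each }i,\qquad\|v_1\|_V=\dots=\|v_k\|_V .
\]
Then $E(v)>k$. Moreover, there is $\delta>0$ such that every such $v$ with $E(v)<k+\delta$ belongs to $\cO_k(\eta/2)$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\eta\to0$, and the constants $C,c$ depend only on $N,\alpha,p,k,\rho$. Let $v_0:=v\sin\varphi_i$ on $D_i$ and $v_0:=v$ elsewhere. Put
\[
a:=\|v_i\|_V^2\quad(i\ge1),\qquad\sigma:=\sum_i|y_i|^{-\alpha}.
\]
We have $v_i=\omega(\cdot-y_i')+o(1)$ in $H^1(\R^N)$, and so $a=\|\omega\|^2+o(1)$.

The IMS localization formula reads
\begin{equation}\label{ims}
\|v\|_V^2=ka+\|v_0\|_V^2-\sum_i\int|\nabla\varphi_i|^2v^2 .
\end{equation}
By Young's inequality and the bound $\psi_i^N\le\sin\varphi_i$,
\[
|\nabla\varphi_i|^2\le C|y_i|^{-2}\psi_i^{2N-2}\le\tfrac12\sin^2\varphi_i+C|y_i|^{-2N}\quad\text{on }D_i .
\]
Hence $\|v\|_V^2\ge ka+\frac12\|v_0\|_V^2-C\sigma$, and by convexity
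\begin{equation}\label{num}
\|v\|_V^{2p}\ge(ka)^p+c\|v_0\|_V^2-C\sigma .
\end{equation}

Next, $0\le v^p-\sum_{i\ge1}v_i^p\le\frac p2v^{p-2}v_0^2$, because $p\ge2$. Therefore
\[
\D(v)\le\sum_{i,l\ge1}\D(v_i,v_l)+p\int(K\ast v^p)v^{p-2}v_0^2 .
\]
The function $v_0$ vanishes on the balls $B_{\rho|y_i|/2}(y_i)$. Outside these balls the $L^{2N/\alpha}$-norm of $K\ast v^p$ is $o(1)$, since $v^p=\sum\omega(\cdot-y_i')^p+o(1)$ in $L^r$. So the last integral is at most $o(1)|v|_{pr}^{p-2}|v_0|_{pr}^2=o(1)\|v_0\|_V^2$. For $i\ne l$ we have
\[
\D(v_i,v_l)\le(\rho|y_i|)^{-\alpha}|v_i|_p^p|v_l|_p^p\le C\sigma .
\]
Finally, $\|v_i\|^2=a-\int Vv_i^2\le a-cM|y_i|^{-\alpha}$, so \eqref{deficit} gives
\[
\|\omega\|^{2p-2}\D(v_i)\le a^p-cM|y_i|^{-\alpha}-\cR(v_i).
\]
Combining these bounds with \eqref{num}, we obtain
\[
\|v\|_V^{2p}-k^{p-1}\|\omega\|^{2p-2}\D(v)\ge(c-o(1))\|v_0\|_V^2+(cM-C)\sigma+\sum_{i\ge1}\cR(v_i).
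\]
We fix $M$ large and then $\eta$ small. By \eqref{E},
\[
E(v)\ge k+c\Bigl(\|v_0\|_V^2+\sigma+\sum_{i\ge1}\cR(v_i)\Bigr)>k .
\]

Now consider a sequence of such functions with $E(v)\to k$. Along it $|y_i|\to\infty$, $v_0\to0$ and $\cR(v_i)\to0$. Since $\|v\|_V^2\to k\|\omega\|^2$, formula \eqref{ims} shows that $\|v_i\|\to\|\omega\|$. So, up to factors tending to $1$, each $v_i$ is a nonnegative minimizing sequence for \eqref{lim}. By Lemmas \ref{descent}(a) and \ref{split}, applied with $\Omega=\R^N$ and $V=0$, we have $v_i-\omega(\cdot-x_i)\to0$ for some points $x_i$. The distances $|x_i-y_i|$ stay bounded, because $v_i$ is close to $\omega(\cdot-y_i')$.

The function $v-\sum_{i\ge1}v_i$ equals $v_0\tan(\varphi_i/2)$ on $D_i$ and $v_0$ elsewhere, so it tends to $0$ in $H^1(\R^N)$. Hence $v\in\cO_k(\eta/2)$ eventually. This proves the existence of $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
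Take $Q$ and $\zeta$ from Lemma \ref{FN}. Choose $\rho$ so small that, whenever the directions $y_i/|y_i|$ are the atoms of a measure near $Q$, the configuration $y$ is separated and the balls $D_i$ lie in the cone over $U$. For small $\eta\le\eta_k$ define a continuous map $\Phi:\cO_k(\eta)\to\cB_k$ by
\[
\Phi(v):=\Bigl(\sum_{l=1}^k\|v_l\|_V^2\Bigr)^{-1}\sum_{i=1}^k\|v_i\|_V^2\,\delta_{y_i/|y_i|},\qquad y:=\beta(v).
\]
By $(V_2)$, if $\eta$ is small then Lemma \ref{lower} applies to every $v\in\Phi^{-1}(Q)$. Let $\delta$ be given by that lemma, and put $X:=\cP^{k+\delta}$ and $\cF:=X\cap\Phi^{-1}(Q)$. Then $\cF\cap\cP^k=\emptyset$ and $\cF\subset\cO_k(\eta/2)$. The closure of $\cO_k(\eta/2)$ lies in $\cO_k(\eta)$, so $\cF$ is closed in $X$. By excision, $\Phi^*\zeta$ defines a class in $H^{l_k}(X,X\sm\cF)$. Its image $\xi\in H^{l_k}(X)$ vanishes on $\cP^k$. It remains to show that $\widehat h_R^*\xi$ is not zero on $\cS_k$.

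Let $A\subset M_k$ be a small compact neighborhood of $Q$. By Lemma \ref{conc}(b), for large $R$ we have $\widehat h_R(A)\subset\cO_k(\eta)$, and $\Phi\circ\widehat h_R$ converges uniformly on $A$ to the inclusion as $R\to\infty$. Since $M_k$ is a manifold, for large $R$ these two maps are homotopic as maps of pairs $(A,\partial A)\to(M_k,M_k\sm Q)$.

Moreover, $\widehat h_R^{-1}(\cF)\subset\operatorname{int}A$ for large $R$. Indeed, let $R_n\to\infty$ and $\widehat h_{R_n}(\mu_n)\in\cF$. Then $E(\widehat h_{R_n}(\mu_n))>k$. By Lemma \ref{conc}, the weights of $\mu_n$ tend to $1/k$, and $R_n\supp\mu_n$ is eventually admissible. By Lemma \ref{beta}, the atoms of $\mu_n$ approach those of $\Phi(\widehat h_{R_n}(\mu_n))\in Q$.

It follows that $\widehat h_R^*\Phi^*\zeta$ and $\zeta$ have the same image in $H^{l_k}(\cB_k,\cB_k\sm\operatorname{int}A)\cong H^{l_k}(A,\partial A)$. So $\widehat h_R^*\xi$ is the image of $\zeta$ in $H^{l_k}(\cB_k)$, which is not zero on $\cS_k$.
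\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $\nu\in(0,\frac14)$, and let $\kappa$ be given by Lemma \ref{collapse} for $j=1$. By $(V_2)$ and \eqref{epsR}, there is a large $R$ such that
\[
\eps(R')\le\eps:=\kappa R^{-\gamma_1}<\nu/2\qquad\text{for all }R'\ge R .
\]
Let $k$ be the power of $2$ with $\nu\le k\eps<2\nu$. By Lemma \ref{collapse}, $\widehat h_R(\cS_k)\subset\cP^k$. By \eqref{subadd}, $E\circ\widehat h_{R'}\le k+2\nu$ on $\cS_k$ for all $R'\ge R$.

Let $\delta$ be given by Proposition \ref{barrier}. We may take $\delta<\nu$. If $[k+\delta,k+2\nu]$ contained no Palais--Smale level, then for large $R'$ Lemma \ref{descent} would give homotopies
\[
\widehat h_{R'}\simeq T^n\circ\widehat h_{R'}\simeq T^n\circ\widehat h_R
\]
of maps $\cS_k\to\cP^{k+\delta}$. The last map takes values in $\cP^k$, which contradicts Proposition \ref{barrier}.

So there is a Palais--Smale level in $(k,k+2\nu]$. By \eqref{levels}, there is a positive solution $u$ such that the fractional part of $E(u)$ lies in $(0,2\nu]$. Since $\nu$ is arbitrarily small, $E$ takes infinitely many values on positive solutions.
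\end{proof}

\section{Proof of Theorem \ref{t3}}

We return to the full range of $p$. The variational scheme is that of \cite{ccs,cs}. What changes is the energy estimate, which now keeps the long range interaction.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $H^\phi$ be the space of $\phi$-equivariant functions in $H_0^1(\Omega)$. The gradient $\nabla J_V$ maps $H^\phi$ into itself, so the critical points of $J_V$ on $H^\phi$ solve \eqref{prob}.

The Palais--Smale condition holds in $H^\phi$ at every level $c<\ell c_\infty$. Indeed, suppose that Lemma \ref{split} yields a profile $w^1$ along points $y_n$. We may assume that $y_n/|y_n|\to z$. Choose $g_1,\dots,g_\ell\in\Gamma$ such that the points $g_iz$ are distinct. The sequences $g_iy_n$ diverge from one another, and each of them carries a profile of norm $\|w^1\|\ge\|\omega\|$. Hence $c=\frac{p-1}{2p}\lim\|u_n\|_V^2\ge\ell c_\infty$.

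The set $\Sigma$ is compact, and the distance between distinct points of an orbit in $\Sigma$ is bounded below by some $d>0$, see \cite[Section 2]{mps1}. By $(V_3)$ we can choose $\lambda>0$ with $V\le\lambda|x|^{-\alpha}$ at infinity, and then $\rho\in(0,d/4)$, so that
\[
b:=(1+2\rho/d)^{-\alpha}s(Z)|\omega|_p^{2p}-p\lambda(1-\rho)^{-\alpha}|\omega|_2^2>0 .
\]
For $z\in Z$ and large $R$ set
\[
u_{R,z}:=\sum_{gz\in\Gamma z}\phi(g)\,\omega^{\rho R}(\cdot-Rgz).
\]
Since $z\notin\Sigma_0$, the homomorphism $\phi$ is trivial on the isotropy group of $z$. So $u_{R,z}$ is a well defined element of $H^\phi$. It depends continuously on $z$, and $u_{R,gz}=\phi(g)u_{R,z}$. The summands have disjoint supports. By Lemma \ref{cut}, uniformly in $z$,
\begin{align*}
\ell^{-1}\|u_{R,z}\|_V^2&\le\|\omega\|^2+\lambda(1-\rho)^{-\alpha}|\omega|_2^2R^{-\alpha}+o(R^{-\alpha}),\\
\ell^{-1}\D(u_{R,z})&\ge\|\omega\|^2+(1+2\rho/d)^{-\alpha}s(Z)|\omega|_p^{2p}R^{-\alpha}+o(R^{-\alpha}).
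\end{align*}
By \eqref{E},
\[
\ell^{p-1}E(u_{R,z})^{1-p}\ge1+b\|\omega\|^{-2}R^{-\alpha}+o(R^{-\alpha}).
\]
Fixing $R$ large, we get $e:=\sup_{z\in Z}E(u_{R,z})<\ell$.

The function $E$ is even, of class $\mathcal C^1$ and bounded below on the unit sphere of $H^\phi$. The projection $\Pi$ sends its critical points and Palais--Smale sequences to those of $J_V$, see \cite{sw}. So $E$ satisfies the Palais--Smale condition below $\ell$.

If $\phi\equiv1$, then $E$ has a minimizer $u$, and $\Pi|u|$ is the required positive solution. If $\phi$ is onto, the map $Gz\mapsto u_{R,z}/\|u_{R,z}\|_V$ is $\mathbb Z/2$-equivariant from $Z/G$ into $\{E\le e\}$. Lusternik--Schnirelmann theory then gives at least $\operatorname{genus}(Z/G)$ pairs of critical points with $E\le e$. They change sign because $\phi$ is onto.
\end{proof}

Finally, we show that the conclusion fails for large multiples of $|x|^{-\alpha}$.

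\begin{proposition}\label{sharp}
Let $p\ge2$. There exist $\lambda,R>0$ such that, for $V(x)=\lambda(1+|x|)^{-\alpha}$ and $\Omega=\{|x|>R\}$, problem \eqref{prob} has no nontrivial even or odd solution with energy less than $2c_\infty$.
\end{proposition}

\begin{proof}
Let $M$ be given by Lemma \ref{lower} for $k=2$ and $\rho=\frac14$, and let $\lambda:=2^\alpha M$. Suppose that there is such a solution $u_n$ for every $R=n$. Then $v_n:=|u_n|$ is even, and
\[
\|\omega\|^2\le\|v_n\|^2\le\|v_n\|_V^2=\D(v_n)<2\|\omega\|^2 .
\]
By Lions' lemma, along a subsequence $v_n(\cdot+y_n)\rightharpoonup w\ne0$ with $|y_n|\to\infty$. Test the equation with $\chi((\cdot-y_n)/S)u_n$, and let $n\to\infty$ and then $S\to\infty$. This gives $\|w\|^2\le\D(w)$, so $\|w\|\ge\|\omega\|$.

Since $v_n$ is even, the remainder $r_n(x):=v_n(x)-w(x-y_n)-w(-x-y_n)$ satisfies
\[
2\|w\|^2+\|r_n\|^2\le2\|\omega\|^2+o(1).
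\]
Hence $r_n\to0$ and $\|w\|=\|\omega\|$. By \eqref{deficit}, $w$ is a nonnegative ground state, and so it is a translate of $\omega$. After shifting $y_n$, Lemma \ref{lower} applies to $v_n$ and $\{y_n,-y_n\}$ for large $n$, the two localized norms being equal by symmetry. It gives $E(v_n)>2$, a contradiction.
\end{proof}

\end{document}
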